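# Frobenius push-forwards on quadrics: closed formulas and the classification of D-affine quadrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q_n$ be a smooth quadric in characteristic $p>0$. We give closed formulas for the multiplicities of all indecomposable summands of all iterated Frobenius push-forwards of arithmetically Cohen–Macaulay bundles on $Q_n$, counting the two half-spin bundles separately. We also compute the push-forwards of the basic extensions between spinor bundles. We deduce that, for every $p$, the quadric $Q_n$ is $\mathcal D$-affine if and only if $n$ is odd or $n=2$. More generally, for $n\ge3$ and a twist $\lambda\in\mathbb Z_p$, it is $\mathcal D_\lambda$-affine if and only if $\lambda\notin\mathbb Z_{<0}\cup(\frac n2+\mathbb Z)$.

## 1. Introduction

Let $k$ be algebraically closed of characteristic $p>0$. Let $Q=Q_n\subset\mathbb P^{n+1}$ be a smooth quadric with $n\ge1$, let $F$ be the absolute Frobenius, and put $q=p^s$.

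Every arithmetically Cohen–Macaulay (ACM) bundle on $Q$ is a direct sum of twists of $\mathcal O$ and twists of spinor bundles [BEH]. There is one spinor bundle $S$ for $n$ odd, and there are two, $S^\pm$, for $n$ even. The functor $F_*$ preserves ACM bundles.

### 1.1. Previous results

**Decompositions.** Langer [L] gave explicit formulas for $F_*\mathcal O(a)$ when $p$ is odd. Achinger [A, Theorem 1] treated all $p$ and $s$. He expressed the multiplicities in $F^s_*\mathcal O(a)$ and $F^s_*S(a)$ as dimensions of graded pieces of certain Artinian modules depending on $q$, and gave criteria for these to be nonzero. These dimensions are not evaluated in general, and for even $n$ only the sum $S^+\oplus S^-$ is considered.

Trivedi [T] described the normalized limits of the multiplicities as $s\to\infty$, for $p$ large relative to $n$. The total number of free summands, summed over all degrees, is equivalent to the Hilbert–Kunz function of the cone. For $p$ odd, see Pak–Shapiro–Smirnov–Yoshida [PSSY] for its leading coefficient and Meng [Me] for the whole function.

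**$\mathcal D$-affinity.** This is a main motivation of [L] and [A]. Langer proved that $Q_n$ is $\mathcal D$-affine if $n$ is odd and $p\ge n$. Rączka [R] proved in 2026 that $Q_n$ is not $\mathcal D$-affine if $n\ge4$ is even and $p\ge3$.

These results leave open the odd quadrics with $p<n$ and the even quadrics with $p=2$. For a fixed $p$, they decide only finitely many odd quadrics. Langer's proof uses that $F^s_*\mathcal O$ is a tilting bundle for large $s$, which is false when $p<n$ and $n\geq 3$ [A, Theorem 4].

### 1.2. New results

We index bundles by a *position*. Put $\Lambda=\frac n2+\mathbb Z$ and
$$\mathcal O_{a+n/2}=\mathcal O(a),\qquad S_{a+(n-1)/2}=S(a),\qquad N=2^{\lceil n/2\rceil}.$$
Spinor bundles are normalized as in [A]. For $n$ even, $S$ denotes either of $S^\pm$. For each $c\in\Lambda$ there is a nonsplit *spinor sequence with centre $c$*:
$$\xi_c:\qquad 0\to S_{c-1/2}\to\mathcal O_c^{\oplus N}\to S_{c+1/2}\to0 .$$
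For $n$ even there are two such sequences, and the two ends of each have opposite signs.

Write $[\mathcal E:\mathcal O_y]$ and $[\mathcal E:S_y]$ for multiplicities of direct summands. For $n$ even, the latter counts both signs together. Fix $y$ and sum over all positions $x$:
$$\beta_s=\sum_x[F^s_*\mathcal O_x:\mathcal O_y]\,z^{x-qy},\qquad \gamma_s=\sum_x[F^s_*\mathcal O_x:S_y]\,z^{x-qy},$$
$$\delta_s=\sum_x[F^s_*S_x:\mathcal O_y]\,z^{x-qy},\qquad \varepsilon_s=\sum_x[F^s_*S_x:S_y]\,z^{x-qy}.$$
By the projection formula, these elements of $\mathbb Z[z^{\pm1/2}]$ do not depend on $y$. They record all the multiplicities in [A, Theorem 1].

Put
$$\langle z\rangle=z^{1/2}+z^{-1/2},\qquad [q]=\frac{z^{q/2}-z^{-q/2}}{z^{1/2}-z^{-1/2}}.$$
There are unique $U,\rho\in\mathbb Z[z^{\pm1/2}]$ (Lemma 2.1) with
$$[p]^{n+1}=\langle z^p\rangle\,U(z)+\rho(z),\qquad\text{all exponents of $\rho$ in }\left(-\tfrac p2,\tfrac p2\right).\tag{1}$$
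Let $\kappa$ be the coefficient of $z^{(p-1)/2}$ in $\rho$. This single division with remainder determines every push-forward.

**Theorem A.** *For all $p$, $n\ge1$ and $s\ge1$, put*
$$U_s(z)=\sum_{i=0}^{s-1}\kappa^{\,s-1-i}\,[p^i]^{n+1}\,U(z^{p^i}),$$
*with the convention $0^0=1$. Then*
$$\beta_s=\kappa^s+\langle z\rangle U_s,\qquad \delta_s=NU_s,$$
$$\varepsilon_s=[q]^{n+1}-\langle z^q\rangle U_s,\qquad \gamma_s=\frac{\langle z\rangle\varepsilon_s-\kappa^s\langle z^q\rangle}{N}.$$
*If $n$ is even, then $S^+_y$ and $S_y^-$ have equal multiplicities in $F^s_*\mathcal O_x$, and*
$$[F^s_*S_x^\pm:S_y^\pm]-[F^s_*S_x^\pm:S_y^\mp]=\begin{cases}q^{n/2}&\text{if }|x-qy|<q/2,\\0&\text{otherwise.}\end{cases}$$

The key step is to determine the effect of $F_*$ on extensions.

**Theorem B.** *Let $c\in\Lambda$ and $s\ge1$. If $c\notin q\Lambda$, then $F^s_*\xi_c$ splits. If $c\in q\Lambda$, then $\kappa>0$, and $F^s_*\xi_c$ is the direct sum of a split sequence and $\kappa^s$ spinor sequences with centre $c/q$.*

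For $\lambda\in\mathbb Z_p$, let $\mathcal D_\lambda$ be the sheaf of Grothendieck differential operators twisted by $\mathcal O(\lambda)$ (see §6). Thus $\mathcal D_0=\mathcal D$. All $\mathcal D_\lambda$-modules are left modules, quasi-coherent over $\mathcal O$. We call $Q$ *$\mathcal D_\lambda$-affine* if every such module is generated over $\mathcal D_\lambda$ by its global sections and has no higher cohomology. We regard $\Lambda$ as a subset of $\mathbb Q_p$.

**Theorem C.** *Let $n\ge3$, let $p$ be any prime, and let $\lambda\in\mathbb Z_p$.*

1. *$H^i(Q,\mathcal D_\lambda)=0$ for $i\ge2$.*
2. *$H^1(Q,\mathcal D_\lambda)$ is zero if $\lambda\notin\Lambda$, and infinite-dimensional if $\lambda\in\Lambda$.*
3. *$Q$ is $\mathcal D_\lambda$-affine if and only if $\lambda\notin\mathbb Z_{<0}\cup\Lambda$.*

The quadrics $Q_1=\mathbb P^1$ and $Q_2=\mathbb P^1\times\mathbb P^1$ are known to be $\mathcal D$-affine ([H]; see also [R, §1.2]). Taking $\lambda=0$ therefore settles all remaining cases.

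**Corollary D.** *In every positive characteristic, $Q_n$ is $\mathcal D$-affine if and only if $n$ is odd or $n=2$.*

**Attribution.** The reason that $F_*\xi_c$ can fail to split, namely that its middle term becomes a sum of twists of $\mathcal O$, was found by Rączka [R] for $n$ even, $p$ odd and $c=0$. He also states Theorem C(1), without proof, for $n$ even and $\lambda=0$. For odd $p$ and $n\ge3$, the bounds in §4 are the case $s=1$ of [A, Theorem 2]. We prove them for all $p$, using Jordan blocks in the manner of Han–Monsky [HM]. The splitting in §3 uses the classical anticommutation relation for the Dirac operator. The generation argument in §6.4 adapts the $\mathcal D$-quasi-affinity arguments of [H] and [L].

## 2. Preliminaries

We call the case "$p=2$ and $n$ odd" *exceptional*. In the exceptional case, $\Lambda$ is disjoint from $\mathbb Z_p$ and from $q\Lambda$ for all $s\ge1$. In all other cases $p\Lambda\subset\Lambda\subset\mathbb Z_p$, and an element $c\in\Lambda$ lies in $p\Lambda$ exactly when its image in $k$ is zero.

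### 2.1. Spinor modules

Put $m=\lfloor n/2\rfloor+1$. Write $Q=\operatorname{Proj}R$ with $R=P/(f)$, where
$$P=k[u_1,\dots,u_m,v_1,\dots,v_m,w],\qquad f=\sum_i u_iv_i+w^2.$$
Here and below, $w$ and all terms involving it are omitted when $n$ is even.

The functor $\Gamma_*$ identifies ACM bundles with graded maximal Cohen–Macaulay $R$-modules. If $M=\Gamma_*\mathcal E$, then
$$\Gamma_*F_*\mathcal E=\bigoplus_jM_{pj},$$
where $r\in R$ acts as $r^p$. Decompositions into indecomposables are unique by the Krull–Schmidt theorem.

Let $\Delta=\Delta^+\oplus\Delta^-$ be the exterior algebra of $k^m$, split by parity. Let $\omega_i$ be exterior multiplication by the $i$-th basis vector, $\iota_i$ the corresponding contraction, and $\pi=\pm1$ on $\Delta^\pm$. The operator
$$X=\sum_i(u_i\omega_i+v_i\iota_i)+w\pi$$
on $\Delta\otimes P$ satisfies $X^2=f$.

For $n$ odd, $\Gamma_*S$ is the cokernel of $X:\Delta\otimes P(-2)\to\Delta\otimes P(-1)$. For $n$ even, $\Gamma_*S^\pm$ is the cokernel of $X:\Delta^\mp\otimes P(-2)\to\Delta^\pm\otimes P(-1)$. In both cases the matrix has size $N$. The sequence $\xi_c$ is the minimal $R$-free cover of $\Gamma_*S_{c+1/2}$ together with its kernel.

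The dual of a spinor bundle $S$ is $S'(1)$ for a spinor bundle $S'$. For $n$ even, the involution $\sigma$ exchanging $u_1$ and $v_1$ exchanges $S^+$ and $S^-$. Indeed, conjugation by the odd operator $\omega_1-\iota_1$ takes $X$ to $-\sigma(X)$.

Since $\sigma$ commutes with $F$, the polynomials $\delta_s,\varepsilon_s$ do not depend on the sign chosen for $S_x$. For the same reason, both signs occur equally often in $F^s_*\mathcal O_x$.

### 2.2. The division (1)

**Lemma 2.1.** *The polynomials $U,\rho$ exist, are unique even over $\mathbb Q$, and are invariant under $z\mapsto z^{-1}$. In the exceptional case $\kappa=0$. Otherwise the coefficient of $z^j$ in $\rho$ is positive for each*
$$j=-\tfrac{p-1}2,\ -\tfrac{p-1}2+1,\ \dots,\ \tfrac{p-1}2,$$
*and $\kappa\ge2$ if $n\ge2$.*

*Proof.* The extreme exponents of a nonzero multiple of $\langle z^p\rangle$ differ by at least $p$. This gives uniqueness, and uniqueness gives symmetry.

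For $p=2$ we have $[2]=\langle z\rangle$ and $\langle z\rangle^2=\langle z^2\rangle+2$. Hence $\rho=2^{n/2}\langle z\rangle$ for $n$ even, and $\rho=2^{(n+1)/2}$ for $n$ odd.

For $p=2h+1$, existence follows by reducing with the relation $z^p=-1$. Let $\sum_{|i|\le h}e_iz^i$ be the remainder of $[p]^r$. For $0\le j\le h$, the coefficient of $z^j$ in the remainder of $[p]^{r+1}$ is
$$\sum_{j-h\le i\le h}e_i-\sum_{-h\le i<j-h}e_i=\sum_{|i|\le h-j}e_i .$$
So the coefficient of $z^j$ in $\rho$ counts the integer sequences $j=j_0,j_1,\dots,j_n$ with $|j_i|+|j_{i+1}|\le h$ for all $i$. (Similar lattice counts appear in [PSSY].) This number is positive for $|j|\le h$. For $n\ge2$, the sequences $(h,0,j_2,0,\dots,0)$ show that $\kappa\ge p$. ∎

## 3. Splitting by the Dirac operator

**Proposition 3.1.** *If $c\in\Lambda\setminus p\Lambda$, then $F_*\xi_c$ splits.*

*Proof.* In the exceptional case, $R$ is finite over its polynomial subring $P'=k[u,v]$, and $P'$ contains the square of every element of $R$. Graded maximal Cohen–Macaulay $R$-modules are free over $P'$. So $\Gamma_*\xi_c$ has a graded $P'$-linear splitting, and this splits $F_*\xi_c$.

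In the other cases, define an operator on $\Delta\otimes P$ by
$$\partial=\sum_i\Big(\iota_i\frac{\partial}{\partial u_i}+\omega_i\frac{\partial}{\partial v_i}\Big)+\frac\pi2\frac{\partial}{\partial w}.$$
Write $X=\sum_jx_jg_j$ and $\partial=\sum_jg^j\,\partial/\partial x_j$, where $x_j$ runs through the variables. Then
$$g^ig_j+g_jg^i=\delta_{ij},\qquad \sum_jg^jg_j=\tfrac{n+2}2 .$$
By Euler's formula,
$$\partial X+X\partial=d+\tfrac{n+2}2\quad\text{on }\Delta\otimes P_d.\tag{2}$$

Let $c=a+n/2$. By assumption $c$ is invertible in $k$. The surjection in $\Gamma_*F_*\xi_c$ is the part, in degrees $d\equiv a\pmod p$, of
$$\Delta\otimes R\longrightarrow(\Delta\otimes P)/X(\Delta\otimes P).$$
For $n$ even we take one parity component of this map.

For $\phi\in\Delta\otimes P_d$ with $d\equiv a\pmod p$, put
$$\tau(\phi)=\phi-c^{-1}X\partial\phi\pmod f .$$
If $\phi=X\phi'$, then (2) in degree $d-1$ gives
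$$X\partial X\phi'=cX\phi'-f\,\partial\phi',$$
so $\tau(\phi)=0$. Thus $\tau$ descends to the cokernel of $X$.

It is a section of the surjection, because $\tau(\phi)\equiv\phi$ modulo the image of $X$. It preserves degrees, preserves parity when $n$ is even, and commutes with multiplication by $p$-th powers. Hence it splits $F_*\xi_c$. ∎

## 4. Spinor summands of the first push-forward

Let $A$ be the quotient of $P$ by the $p$-th powers of the variables. Multiplication by $f$ is nilpotent on $A$, with $f^p=0$. Put
$$H=\ker(f^{p-1}:A\to A)\big/fA .$$
The generators of the graded Jordan blocks of $f$ of length less than $p$ give a basis of $H$.

**Lemma 4.1.** *Suppose $H_d\ne0$. Outside the exceptional case,*
$$d=\tfrac12(n+2)(p-1)-(\ell-1)\quad\text{for some integer }1\le\ell\le p-1.$$
*In the exceptional case, $d=\frac{n+2}2\pm\frac12$.*

*Proof.* The Jordan blocks of $uv$ on $k[u,v]/(u^p,v^p)$ are generated by the powers of $u$ and of $v$. Each has length at most $p$ and is symmetric about degree $p-1$. For $p$ odd, the two blocks of $w^2$ on $k[w]/(w^p)$ are symmetric about degree $(p-1)/2$.

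Identify a block of length $\ell\le p$ with the $SL_2$-module $\operatorname{Sym}^{\ell-1}(k^2)$. The nilpotent operator becomes the raising operator $\mathbf e\in\mathfrak{sl}_2$, and the weight is the degree minus the central degree. These modules are tilting.

We use two standard facts [J, II.E.7–E.8]. First, tensor products of tilting modules are tilting. Second, the indecomposable tilting $SL_2$-module $T(j)$ equals $\operatorname{Sym}^j(k^2)$ for $j\le p-1$, and is projective over the first Frobenius kernel for $j\ge p-1$. In the latter case it is free over $k[\mathbf e]/(\mathbf e^p)$.

Outside the exceptional case, $A$ is the tensor product of the algebras above. It is therefore a tilting module on which $f$ acts as $\mathbf e$, and $A_d$ has weight $d-\frac12(n+2)(p-1)$. Only the summands $T(\ell-1)$ with $\ell<p$ contribute to $H$, and they contribute in weight $-(\ell-1)$.

In the exceptional case, $A=A'\oplus wA'$, where $A'$ is the analogous algebra in the $n+1$ variables $u_i,v_i$. On both summands $f$ acts as $\sum u_iv_i$. The previous argument shows that the blocks of length one in $A'$ lie in degree $(n+1)/2$. ∎

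**Proposition 4.2.**

1. *If $[F_*\mathcal O_c:S_y]\ne0$, then $|c-py|\le\frac p2-1$ outside the exceptional case, and $|c-2y|=\frac12$ in the exceptional case.*
2. *If $[F_*S_x:S_y]\ne0$, then $|x-py|<\frac p2$.*

*Proof.* (1) Write $\mathcal O_c=\mathcal O(a)$ and $S_y=S(t)$. Let $G_a=\bigoplus_jP_{a+pj}$, which is a free graded $P$-module through Frobenius. Ordinary multiplication by $f$ gives a resolution
$$0\to G_{a-2}\xrightarrow{\ \varphi\ }G_a\to\Gamma_*F_*\mathcal O(a)\to0 .$$
Let $\psi:G_a\to G_{a-2}(2)$ be ordinary multiplication by $f^{p-1}$. Since $f\in P$ acts on these modules as $f^p$, the pair $(\varphi,\psi)$ is a matrix factorization of $f$.

A graded free resolution is the sum of the minimal resolution and a trivial complex, and $\varphi$ determines $\psi$. So $(\varphi,\psi)$ is a direct sum of shifts of factorizations of three kinds:

- trivial factorizations $(1,f)$;
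- one factorization $(f,1)$ for each free summand;
- one factorization $(X,X)$ of size $N$ for each spinor summand.

Reduce modulo the irrelevant ideal of $P$. The first two kinds contribute nothing to $\ker\bar\psi/\operatorname{im}\bar\varphi$. A summand $S(t)$ contributes $k^N$ in degree $1-t$. On the other hand, the degree $j$ part of this quotient is $H_{a+pj}$. Hence $H_d\ne0$ for $d=a+p(1-t)$.

Finally,
$$c-py=d-\tfrac12(n+2)(p-1)+\tfrac p2-1 .$$
By Lemma 4.1 this equals $\frac p2-\ell$ with $1\le \ell\le p-1$, or $\pm\frac12$ in the exceptional case.

(2) At least one of the two numbers $c=x\pm\frac12$ is not in $p\Lambda$. For such $c$, Proposition 3.1 shows that $F_*S_x$ is a summand of $(F_*\mathcal O_c)^{\oplus N}$. Outside the exceptional case, part (1) gives $|x-py|\le\frac{p-1}2$. In the exceptional case both values of $c$ are allowed. Then $|x\pm\frac12-2y|=\frac12$ for both signs, so $x=2y$. ∎

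## 5. Proofs of Theorems A and B

### 5.1. Hilbert series

The presentations in §2.1 give
$$\sum_xh^0(\mathcal O_x)z^x=\frac{\langle z\rangle}{(z^{-1/2}-z^{1/2})^{n+1}},\qquad\sum_xh^0(S_x)z^x=\frac N{(z^{-1/2}-z^{1/2})^{n+1}}.$$
Apply the equality $h^0(\mathcal E)=h^0(F^s_*\mathcal E)$ to $\mathcal O_x$ and to $S_x$. Decompose the push-forward, multiply by $z^x$ and sum over $x$. This gives
$$\langle z\rangle[q]^{n+1}=\langle z^q\rangle\beta_s+N\gamma_s,\tag{3}$$
$$N[q]^{n+1}=\langle z^q\rangle\delta_s+N\varepsilon_s.\tag{4}$$

By Proposition 4.2(2), the exponents of $\varepsilon_1$ lie in $(-\frac p2,\frac p2)$. Comparing (4) with (1) and using uniqueness, we get
$$\varepsilon_1=\rho,\qquad\delta_1=NU.\tag{5}$$

### 5.2. Proof of Theorem B

The functor $F_*$ preserves direct sums and split sequences. By induction it suffices to treat $s=1$. The case $c\notin p\Lambda$ is Proposition 3.1.

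Let $c=pc'$ with $c'\in\Lambda$. We are then outside the exceptional case, so $\kappa>0$. Every spinor position $y$ satisfies $|c-py|\ge p/2$. By Proposition 4.2(1), the module $\Gamma_*F_*\mathcal O_c$ is free.

By (5), the spinor summands of $F_*S_{c+1/2}$ all have position $c'+\frac12$. Their number is the coefficient of $z^{-(p-1)/2}$ in $\rho$, which is $\kappa$.

Thus $\Gamma_*F_*\xi_c$ is given by a surjection from a graded free module onto the direct sum of a free module and $\kappa$ spinor modules of position $c'+\frac12$. Any such surjection is the direct sum of the minimal free covers of the summands and a map from a free module to zero. The covers of the spinor modules give $\kappa$ sequences $\xi_{c'}$, and the rest splits. ∎

### 5.3. The four generating functions

By Theorem B, the number
$$[F^s_*S_{c-1/2}:S_y]+[F^s_*S_{c+1/2}:S_y]-N[F^s_*\mathcal O_c:S_y]$$
equals $\kappa^s$ if $c=q(y\pm\frac12)$, and is zero otherwise. Multiply by $z^{c-qy}$ and sum over $c\in\Lambda$:
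$$\langle z\rangle\varepsilon_s-N\gamma_s=\kappa^s\langle z^q\rangle.\tag{6}$$
In the exceptional case both sides are zero.

Put $\widetilde U_s=\delta_s/N$. Equations (3), (4) and (6) give
$$\varepsilon_s=[q]^{n+1}-\langle z^q\rangle\widetilde U_s,\qquad\beta_s=\kappa^s+\langle z\rangle\widetilde U_s,$$
together with the stated formula for $\gamma_s$. It remains to show that $\widetilde U_s=U_s$.

For $s=1$ this is (5). The identity $F^{s+1}_*=F_*F^s_*$ gives
$$\delta_{s+1}(z)=\delta_s(z)\beta_1(z^q)+\varepsilon_s(z)\delta_1(z^q).$$
Therefore
$$\begin{aligned}\widetilde U_{s+1}&=\widetilde U_s\big(\kappa+\langle z^q\rangle U(z^q)\big)+\big([q]^{n+1}-\langle z^q\rangle\widetilde U_s\big)U(z^q)\\&=\kappa\,\widetilde U_s+[q]^{n+1}U(z^q).\end{aligned}$$
The polynomials $U_s$ satisfy the same recursion.

### 5.4. The half-spin multiplicities

Let $n$ be even and put $K=K_0(Q)\otimes\mathbb Q$. High syzygies of graded $R$-modules are maximal Cohen–Macaulay, so classes of ACM bundles span $K$.

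The two spinor sequences with a given centre show that
$$\eta=[S_x^+]-[S_x^-]$$
is independent of $x$. Hence $\eta$ is invariant under twisting, and it spans the $(-1)$-eigenspace of $\sigma$ on $K$.

Let $L=V(v_1,\dots,v_m)\cong\mathbb P^{n/2}$ and $L'=\sigma L$. The class $\eta'=[\mathcal O_L]-[\mathcal O_{L'}]$ lies in the same eigenspace. The linear space $L''=V(u_1,\dots,u_m)$ is disjoint from $L$ and meets $L'$ transversally in one point of $Q$. So $\chi(\eta'\cdot[\mathcal O_{L''}])=-1$. It follows that $\eta$ and $\eta'$ are nonzero and proportional.

On the projective space $L$, the bundle $F_*\mathcal O_L$ is a sum of $p^{n/2}$ line bundles $\mathcal O_L(t_i)$. The same $t_i$ occur for $L'$. Hence
$$F_*\eta'=\sum_i\eta'(t_i)=p^{n/2}\eta',\qquad\text{and so}\qquad F_*\eta=p^{n/2}\eta .$$

Let $\theta_s=\sum_x\big([F^s_*S_x^+:S_y^+]-[F^s_*S_x^+:S_y^-]\big)z^{x-qy}$. For each $x$, exactly one spinor position $y$ satisfies $|x-py|<p/2$. By Proposition 4.2, no other spinor position occurs in $F_*S_x^\pm$. Since $\sigma$ exchanges $F_*S^+_x$ and $F_*S_x^-$, for this $y$ we have
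$$F_*\eta=\big([F_*S_x^+:S_y^+]-[F_*S_x^+:S_y^-]\big)\,\eta .$$
Thus $\theta_1=p^{n/2}[p]$.

Push-forwards of twists of $\mathcal O$ contain both signs equally often, so $\theta_{s+1}(z)=\theta_s(z)\theta_1(z^q)$. Hence $\theta_s=q^{n/2}[q]$. This completes the proof of Theorem A. ∎

## 6. Differential operators

In this section $n\ge3$.

### 6.1. The sheaves $\mathcal D_\lambda$

Let $\mathcal O^q\subset\mathcal O$ be the subsheaf of $q$-th powers. Grothendieck's sheaf of differential operators on a line bundle $\mathcal L$ is $\bigcup_s\mathcal End_{\mathcal O^q}(\mathcal L)$; see [H].

The sheaf $\mathcal O(b+qt)$ is the tensor product over $\mathcal O^q$ of $\mathcal O(b)$ with an invertible $\mathcal O^q$-module. So $\mathcal End_{\mathcal O^q}(\mathcal O(b))$ depends, up to canonical isomorphism, only on $b$ modulo $q$. For $\lambda\in\mathbb Z_p$, choose integers $b_s\equiv\lambda\pmod{p^s}$ and put
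$$\mathcal D_\lambda^{(s)}=\mathcal End_{\mathcal O^q}(\mathcal O(b_s)),\qquad\mathcal D_\lambda=\bigcup_s\mathcal D_\lambda^{(s)}.$$
This is independent of the choice of the $b_s$. See [Mu] for the general theory of such twists.

Put $V_s=F^s_*\mathcal O(b_s)$, so that $F^s_*\mathcal D^{(s)}_\lambda=\mathcal End(V_s)$. Cohomology commutes with filtered colimits, so
$$H^i(Q,\mathcal D_\lambda)=\varinjlim_s\operatorname{Ext}^i(V_s,V_s).\tag{7}$$
The transition map from level $s$ to level $s+e$ is restriction of scalars from $\mathcal O^{p^s}$ to $\mathcal O^{p^{s+e}}$. Equivalently, it is induced by the exact functor
$$\mathcal E\longmapsto F^e_*\big(\mathcal E(t_{s,e})\big),\qquad t_{s,e}=\frac{b_{s+e}-b_s}{p^s},\tag{8}$$
which takes $V_s$ to $V_{s+e}$. These identifications are Frobenius-semilinear, which does not affect dimensions over $k$.

Define the *slope* $\mu$ of an indecomposable ACM bundle to be its position minus $n/2$. Thus $\mu(\mathcal O(a))=a$ and $\mu(S(a))=a-\frac12$. Dualizing negates the slope. For indecomposable ACM bundles $\mathcal E,\mathcal E'$ we have:

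- **(a)** $H^0(\mathcal E)\ne0$ if and only if $\mu(\mathcal E)\ge0$, and then $\mathcal E$ is globally generated.
- **(b)** $H^n(\mathcal E)\ne0$ if and only if $\mu(\mathcal E)\le-n$.
- **(c)** $\operatorname{Hom}(\mathcal E,\mathcal E')=0$ if $\mu(\mathcal E)>\mu(\mathcal E')$.

Statement (a) follows from §2.1, and (b) follows by Serre duality. For (c), note that $\mathcal E$ is a quotient of a sum of copies of $\mathcal O(a)$ with $a=\lfloor\mu(\mathcal E)\rfloor$. By (a), this settles the case $\mu(\mathcal E')<a$. Otherwise $\mathcal E'=\mathcal O(a)$, and we apply (a) to $\mathcal E^\vee(a)$.

**Lemma 6.1.** *If $0\le b<q$, all indecomposable summands of $F^s_*\mathcal O(b)$ have slope in $(-n,0]$.*

*Proof.* The lower bound follows from (b), since $H^n(\mathcal O(b))=0$.

For the upper bound, expand $b$ in base $p$. By the projection formula, $F^s_*\mathcal O(b)$ is obtained from $\mathcal O$ by $s$ operations $\mathcal E\mapsto F_*(\mathcal E(a))$ with $0\le a\le p-1$. It suffices to show that, for $\mathcal E$ indecomposable of slope at most $0$, all summands of $F_*(\mathcal E(a))$ have slope at most $0$.

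A summand $\mathcal O(t)$ has $t\le0$, because $H^0(\mathcal E(a-p))=0$. For a summand $S_y$, Proposition 4.2 gives
$$py<\tfrac n2+(p-1)+\tfrac p2\le\tfrac{p(n+1)}2 .$$
So its slope is less than $\frac12$, and hence at most $-\frac12$. ∎

### 6.2. Vanishing

**The case $i=n$.** Choose $0\le b_s<q$. By Serre duality, Lemma 6.1 and (c),
$$\operatorname{Ext}^n(V_s,V_s)\cong\operatorname{Hom}(V_s,V_s(-n))^*=0.$$
So $H^n(Q,\mathcal D_\lambda)=0$.

**The case $2\le i\le n-1$.** Let $\mathcal E'$ be an ACM bundle and let $1\le j\le n-1$. Then $\operatorname{Ext}^j(\mathcal O(a),\mathcal E')=0$ for all $a$. Hence Yoneda composition with $\xi_{x-1/2}$ is a surjection
$$\operatorname{Ext}^{j-1}(S_{x-1},\mathcal E')\twoheadrightarrow\operatorname{Ext}^j(S_x,\mathcal E').\tag{9}$$
Using this twice, every class in $\operatorname{Ext}^i(S_x,\mathcal E')$ has the form $\alpha\circ\xi_{x-3/2}\circ\xi_{x-1/2}$.

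The two centres differ by $1$, so one of them is not in $p\Lambda$. By Theorem B, $F_*$ kills the class. Thus $F_*$ is zero on $\operatorname{Ext}^i$ between any two ACM bundles, and the transition maps in (7) vanish. This proves Theorem C(1).

**The case $i=1$, $\lambda\notin\Lambda$.** By (9), every class in $\operatorname{Ext}^1(V_s,V_s)$ is a finite sum of classes $g\circ\xi_c\circ g'$, where $g,g'$ are morphisms of bundles. Suppose one of these terms has nonzero image in the colimit. By (8), the sequence $F^e_*\xi_{c+t_{s,e}}$ is then nonsplit for every $e\ge1$. Theorem B gives
$$c+t_{s,e}\in p^e\Lambda\qquad\text{for all }e\ge1.$$
This is impossible in the exceptional case. In the other cases, let $e\to\infty$ in $\mathbb Z_p$. We get $c+(\lambda-b_s)/q=0$, so $\lambda=b_s-qc\in\Lambda$, a contradiction. Hence $H^1(Q,\mathcal D_\lambda)=0$.

### 6.3. Non-vanishing

Let $\lambda\in\Lambda\cap\mathbb Z_p$. We are then outside the exceptional case, and $\kappa\ge2$ by Lemma 2.1.

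Choose $b_s=\lambda+qn/2$. This is an integer congruent to $\lambda$ modulo $q\mathbb Z_p$. With this choice, every one-step transition in (7) is induced by the same functor
$$\Phi(\mathcal E)=F_*\big(\mathcal E\big((p-1)\tfrac n2\big)\big).$$

For an integer $\mu$, write $\zeta_\mu=\xi_{\mu+n/2}$ for a spinor sequence with middle term $\mathcal O(\mu)^{\oplus N}$. Theorem B, equation (5) and Lemma 2.1 give the following.

- **(i)** If $p\nmid\mu$, then $\Phi\zeta_\mu$ splits. If $p\mid\mu$, then it contains $\kappa$ sequences $\zeta_{\mu/p}$ as direct summands.
- **(ii)** If $\mathcal E$ is a twisted spinor bundle of slope $\mu$, then $\Phi\mathcal E$ contains one of slope $\mu'$, where $\mu'\in\frac12+\mathbb Z$ is determined by $|\mu-p\mu'|<p/2$. If $\mu=\pm\frac12$, then $\mu'=\mu$ and the multiplicity is $\kappa$.

**Claim.** *If an indecomposable ACM bundle $\mathcal E$ has positive slope, then some $\Phi^e\mathcal E$ contains a twisted spinor bundle of slope $\frac12$. If it has negative slope, the same holds with $-\frac12$.*

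In (ii), $\mu'$ has the same sign as $\mu$, and $|\mu'|<|\mu|$ when $|\mu|\ge\frac32$. This proves the claim for twisted spinor bundles.

Now let $\mathcal E=\mathcal O(\mu)$ with $\mu\ne0$. If $p\mid\mu$, then (i) shows that $\Phi\mathcal E$ contains $\mathcal O(\mu/p)$. So we may assume $p\nmid\mu$. By (i), $(\Phi\mathcal E)^{\oplus N}$ is then the sum of the images under $\Phi$ of two twisted spinor bundles of slopes $\mu\pm\frac12$. Both slopes have the sign of $\mu$, so the claim follows from the spinor case.

Since $n\ge3$, for large $s$ we have
$$H^0(V_s(-1))=H^0\big(\mathcal O(\lambda+q(\tfrac n2-1))\big)\ne0,$$
$$H^n(V_s(1-n))=H^n\big(\mathcal O(\lambda-q(\tfrac n2-1))\big)\ne0 .$$
By (a) and (b), $V_s$ has a summand of slope at least $1$ and a summand of slope at most $-1$. By the claim and (ii), the multiplicities in $V_s$ of the twisted spinor bundles of slope $\frac12$ and of slope $-\frac12$ both tend to infinity. For $n$ even this holds for each sign, by $\sigma$-invariance.

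Fix a sequence $\zeta_0$ and view it as a class in $\operatorname{Ext}^1(T,T')$, where $\mu(T)=\frac12$ and $\mu(T')=-\frac12$. Given $r$, choose $s$ such that there are a split injection $g:T'\to V_s$ and a split surjection $(g_1,\dots,g_r):V_s\to T^{\oplus r}$.

A nontrivial linear combination of the classes $g\circ\zeta_0\circ g_i$ has the form $g\circ\zeta_0\circ g'$ with $g':V_s\to T$ split surjective. Its image under $\Phi^e$ is nonzero, because $\Phi^eg$ is split injective, $\Phi^eg'$ is split surjective, and $\Phi^e\zeta_0\ne0$ by (i).

Therefore $\dim H^1(Q,\mathcal D_\lambda)\ge r$ for every $r$. This completes the proof of Theorem C(2).

### 6.4. Proof of Theorem C(3)

If $\lambda\in\Lambda$, then $Q$ is not $\mathcal D_\lambda$-affine, by part (2). If $\lambda\in\mathbb Z_{<0}$, then $\mathcal O(\lambda)$ is a nonzero $\mathcal D_\lambda$-module with no nonzero global sections.

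Now let $\lambda\notin\mathbb Z_{<0}$, and choose $0\le b_s<q$. The positive integers $q-b_s$ are nondecreasing in $s$ and congruent to $-\lambda$ modulo $q$. If they were bounded, $\lambda$ would be a negative integer. So they tend to infinity.

Fix $t\ge0$, and take $s$ so large that $b_s+t<q$. Put $W_s=F^s_*\mathcal O(b_s+t)$. We have
$$\mathcal D^{(s)}_\lambda\otimes_{\mathcal O}\mathcal O(-t)=\mathcal Hom_{\mathcal O^q}\big(\mathcal O(b_s+t),\mathcal O(b_s)\big).$$
Under $F^s_*$ this becomes the $\mathcal End(V_s)$-module $V_s\otimes W_s^\vee$.

By Lemma 6.1 and (a), $W_s^\vee$ is globally generated. Since $H^0(V_s)\ne0$, statement (a) also shows that $V_s$ has a nonzero globally generated summand. Thus at each point some global section of $V_s$ is nonzero in the fibre, and it generates the stalk of $V_s$ over $\mathcal End(V_s)$. It follows that $V_s\otimes W_s^\vee$ is generated over $\mathcal End(V_s)$ by its global sections.

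Taking the union over $s$, we see that $\mathcal D_\lambda\otimes\mathcal O(-t)$ is generated over $\mathcal D_\lambda$ by its global sections. Every quasi-coherent sheaf is a quotient of a direct sum of sheaves $\mathcal O(-t)$ with $t\ge0$. So every $\mathcal D_\lambda$-module $\mathcal M$ is generated by its global sections, and there is an exact sequence of $\mathcal D_\lambda$-modules
$$0\to\mathcal M'\to\mathcal D_\lambda^{\oplus I}\to\mathcal M\to0 .$$

Suppose also that $\lambda\notin\Lambda$. By parts (1) and (2), the middle term has no higher cohomology. Hence $H^i(\mathcal M)\cong H^{i+1}(\mathcal M')$ for $i\ge1$. Cohomology vanishes in degrees above $n$, so descending induction on $i$ gives $H^i(\mathcal M)=0$ for all $\mathcal M$ and all $i\geq1$. ∎

## 7. Examples and remarks

**An example.** Let $n=p=3$. Then $N=4$, and (1) gives
$$\rho=5z+11+5z^{-1},\qquad\kappa=5,\qquad U=\langle z^5\rangle+4\langle z^3\rangle+10\langle z\rangle .$$
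Theorem A yields
$$F_*\mathcal O=\mathcal O\oplus\mathcal O(-1)^{25}\oplus\mathcal O(-2),$$
$$F^2_*\mathcal O=\mathcal O\oplus\mathcal O(-1)^{380}\oplus S(-1)^{104}\oplus\mathcal O(-2)^{140}.$$
The ranks are $27$ and $729$, as they must be.

**The specialization $z=1$.** The free rank of the $R$-module $F^s_*R$ is
$$\beta_s(1)=\kappa^s+2U(1)\,\frac{q^{n+1}-\kappa^s}{p^{n+1}-\kappa}.$$
This specialization contains only the ungraded information, known for odd $p$ from [PSSY] and [Me]. For $n=p=3$ it gives the $F$-signature $15/19$, which agrees with the known Hilbert–Kunz multiplicity $23/19=2-15/19$.

**Characteristic two.** For $p=2$, Theorem A shows that $F_*(S(a))$ contains a spinor summand $S(t)$ exactly when
$$a-2t\in\{\tfrac n2-1,\tfrac n2\}\quad(n\text{ even}),\qquad a-2t=\tfrac{n-1}2\quad(n\text{ odd}).$$
This corrects the case $s=1$ of Theorem 3(4) in the 2010 arXiv text of [A], where the printed range is empty.
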